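\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{framed}
\usepackage{geometry}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=red, urlcolor=black]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\title{A Short Proof of Log Diameter Time for \\ Connected Components on a PRAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Liu, Tarjan, and Zhong [SPAA'20]: if a graph has $n$ vertices, $m$ edges, and components of diameter at most $d$, then an ARBITRARY CRCW PRAM with $O(m)$ processors can find its components in $O(\log d + \log\log_{m/n} n)$ time with good probability.\footnote{Following their conventions, we take $n \ge 2$, $m \ge 2n$, and $d \ge 1$, and \emph{good probability} is $1 - 1/\poly((m\log n)/n)$. Logarithms are binary, and $\log\log_{m/n} n$ is read as $1$ whenever it is smaller than $1$.}

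The proof uses a simpler algorithm. It keeps the levels of Behnezhad et al.\ [FOCS'19] and the hashing of Liu et al., but it needs no approximate compaction, no trees, no search for a highest neighbor, and no second algorithm to finish. One inequality bounds the number of rounds: if a vertex of level $\ell$ weighs $2^{-\ell}$, then each round turns any walk with non-adjacent ends into a walk of at most $17/18$ times the weight. The only probabilistic tools are the union bound and Markov's inequality.
\end{abstract}

\section{Introduction}\label{sec_intro}

Shiloach and Vishkin \cite{SV82} showed that a PRAM with concurrent writes and $O(m)$ processors can find the connected components of a graph in $O(\log n)$ time. One can do better when the largest diameter $d$ of a component is small. This was first shown in the stronger MPC (massively parallel computing) model, where Andoni et al.\ \cite{ASSWZ18} needed $O(\log d \log\log_{m/n} n)$ rounds and Behnezhad et al.\ \cite{BDELM19} needed $O(\log d + \log\log_{m/n} n)$. Both algorithms sort in $O(1)$ rounds, which a PRAM with polynomially many processors cannot do \cite{BH89}. Liu, Tarjan, and Zhong \cite{LTZ20} replaced sorting by hashing and obtained the second bound on a PRAM.

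Their proof is long. It imports an algorithm for approximate compaction, maintains a forest in which subtrees move between trees, bounds the number of rounds in three separate stages, and ends by calling a second, slower connectivity algorithm that has an analysis of its own. So it is natural to ask:

\begin{quote}
\emph{How much of this machinery does the theorem need?}
\end{quote}

We show that all four of these parts can be dropped. After a standard preprocessing step, our algorithm repeats one constant-time round until no edge is left. The complete proof is in \S\ref{sec_pre} and \S\ref{sec_alg}, and it relies on no result from the papers above.

\subsection{Computation Model and Main Result}

An ARBITRARY CRCW PRAM has synchronous processors, each with $O(1)$ private words, and a shared memory. A word has $\Theta(\log m)$ bits. It takes one step to access a shared cell, to do an arithmetic operation or a shift, or to draw a random word. Simultaneous reads and writes are allowed. Among simultaneous writes to a cell exactly one takes effect, and our analysis lets an adversary choose which.

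\begin{theorem}[Connected Components; Theorem 3 of \cite{LTZ20}]\label{main}
The connected components of any graph can be found by a randomized ARBITRARY CRCW PRAM algorithm with $O(m)$ processors. The output is always correct, and with probability $1 - 1/\poly((m \log n)/n)$ the running time is $O(\log d + \log\log_{m/n} n)$.
\end{theorem}

Our algorithm is not told $d$, and it uses $O(m)$ processors and memory cells in every execution. As in \cite{LTZ20}, $\poly$ stands for a fixed positive power. We have not tried to optimize any constant. Liu et al.\ also prove a weaker time bound for spanning forests, which we do not treat.

\subsection{Related Work and Technical Overview}

\subsubsection{Related Work}

Andoni et al.\ \cite{ASSWZ18} add edges between vertices at distance $2$ until degrees are large, and then contract the graph onto a few random \emph{leaders}. The space available to each surviving vertex then grows doubly exponentially.

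Behnezhad et al.\ \cite{BDELM19} let each vertex advance at its own pace, recording its share of the space in a \emph{level}. A vertex is relabeled to its highest neighbor, and chains of relabelings are not followed. To count rounds they put coins on a shortest path, pass the coins of bypassed vertices to the survivors, and prove a lower bound on the holdings of every survivor. The ends of the path need care, which is supplied in different ways by \cite{LTZ20} and by a revised version of \cite{BDELM19}.

Liu et al.\ \cite{LTZ20} store neighbor sets in hash tables and raise the level of a vertex that suffers a collision. They also raise a few levels at random, so that a vertex with many neighbors is usually absorbed by a higher one. Their fast algorithm hands out the tables by approximate compaction \cite{Goo91}. Their slower algorithm hashes vertices to tables and calls the losers \emph{dormant}. Both begin with some phases of Reif's random contraction \cite{Rei84}.

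The later work known to us builds on these analyses. Coy and Czumaj \cite{CC22} and Fischer et al.\ \cite{FGG22} derandomize the MPC algorithm of \cite{BDELM19}. Farhadi et al.\ \cite{FLS24} use the algorithm of \cite{LTZ20} inside a linear-work algorithm whose time depends on the spectral gap.

\subsubsection{Our Contributions}

We take the leaders and the doubly exponential growth from \cite{ASSWZ18}. We take the levels, the one-step relabeling, and the idea of following a path from \cite{BDELM19}. We take the preprocessing, the hashing of vertices and neighbors, and the two reasons for raising a level from \cite{LTZ20}. Three changes make the proof short.

The first is in the count of rounds. We give a vertex of level $\ell$ the weight $2^{-\ell}$ and bound only the \emph{total} weight of a walk. This is a reformulation of the coin argument in which no individual vertex has to make progress, so the following weak property suffices.

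\begin{observation}[formally stated in Lemma~\ref{lem_triple}]\label{ob_triple}
In each round, among any three consecutive vertices of a walk, either a lowest one moves to a higher level, or all three have the same level and the middle one can be bypassed.
\end{observation}

In both cases the triple loses a sixth of its weight, and an averaging argument extends this to the walk, ends included. Observation~\ref{ob_triple} holds if a vertex moves to \emph{any} higher neighbor, once per round. A single concurrent write does this, so a vertex needs no processors of its own for computing a maximum.

The second change removes processor allocation. All vertices of a level share one table, whose size is fixed in advance, and each of them picks a random row in every round. A clash between two vertices over a row is treated like any other collision. Thus bad luck never delays a walk. It only raises levels, and we just have to show that no vertex reaches the top level.

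The third change is in the ending. Each round contracts the neighbors of local maxima, a familiar kind of step in labeling algorithms (cf.\ \cite{LT22}). This never increases a weight, and it collapses a component as soon as the component is a clique. Hence the main loop finishes the job by itself.

\section{Preliminaries}\label{sec_pre}

\subsection{Framework}

The input graph $G$ has vertices $1, \dots, n$, and \emph{component} always means a component of $G$. The algorithm maintains a \emph{current graph} on these vertices, initially $G$, and a \emph{label} $f(x)$ for each vertex $x$, initially $x$. Edges and neighbors refer to the current graph unless we say otherwise.

Each edge $\{v,w\}$ is held by a processor, which acts for both \emph{arcs} $(v,w)$ and $(w,v)$. Loops are discarded, but parallel edges are kept. A vertex is \emph{active} if it has a neighbor. We write $v \sim w$ if $v = w$ or $\{v,w\}$ is an edge. A \emph{walk} is a sequence $v_1 \sim v_2 \sim \dots \sim v_s$, in which vertices may repeat.

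\subsection{Building Blocks}

Only two operations change the graph or the labels. An \emph{expansion} adds edges $\{u,w\}$ for some pairs $u \neq w$ that have a common neighbor. A \emph{contraction} takes a condition $Q$ on arcs $(v,w)$ and does the following.

\begin{framed}
\noindent \textsc{contract}$(Q)$:
\begin{enumerate}
\item For each vertex $v$: set $p(v) \coloneqq v$.
\item For each arc $(v,w)$ that satisfies $Q$: write $w$ into $p(v)$.
\item Replace each edge $\{v,w\}$ by $\{p(v),p(w)\}$, and each label $f(x)$ by $p(f(x))$.
\end{enumerate}
\end{framed}

The map $p$ is applied only once, so $v$ may move to $w$ while another vertex moves to $v$. If $v \sim w$ before a contraction, then $p(v) \sim p(w)$ after it. In particular, once $f(x) \sim f(y)$ holds, it holds forever. Since $p(v)$ is $v$ or a neighbor of $v$, a contraction never makes an inactive vertex active, and neither does an expansion.

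\begin{lemma}\label{lem_invariant}
After any sequence of expansions and contractions:
\begin{enumerate}
\item[(i)] each vertex $x$ is in the same component as $f(x)$;
\item[(ii)] the two ends of each edge are in the same component and in the image of $f$;
\item[(iii)] $f(x) \sim f(y)$ for each edge $\{x,y\}$ of $G$.
\end{enumerate}
If no edge is left, then $f(x) = f(y)$ exactly when $x$ and $y$ are in the same component.
\end{lemma}
\begin{proof}
All three statements hold initially, and we have seen that (iii) persists. An expansion preserves (i) and (ii), because it only joins ends of two edges that meet. A contraction preserves them, because $p(v)$ is in the component of $v$ by (ii), and the same map is applied to edges and labels. The last claim follows from (i) and (iii).
\end{proof}

\section{An $O(\log d + \log\log_{m/n} n)$-time Connected Components Algorithm}\label{sec_alg}

In this section we describe the algorithm (\S\ref{sec_framework}) and its implementation (\S\ref{sec_imp}). We then show that with good probability the levels stay low (\S\ref{sec_levels}), and that the algorithm is fast whenever they do (\S\ref{sec_diameter}). Theorem~\ref{main} follows in \S\ref{sec_proof}.

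\subsection{Algorithmic Framework}\label{sec_framework}

\paragraph{Parameters.}
Padding the input with loops, we may assume that $m$ is a power of two. We may also assume that $m$ exceeds a large absolute constant, since otherwise the input has constant size. Define:
\begin{itemize}
\item $b = b_0$, the smallest power of two with $b^9 \ge m/n$ and $b \ge \lceil \log n \rceil^{10}$;
\item $b_{j+1}$, the largest power of two that is at most $b_j^{1.1}$;
\item $L$, the smallest index with $b_L^8 > m$;
\item $k \coloneqq 3 \lceil \log (n b^9 / m) \rceil$.
\end{itemize}
As $m$ is large, so is one of $m/n$ and $n$, and hence so is $b$. Therefore
\begin{equation}\label{eq_growth}
b_{j+1} \ge b_j^{1.1}/2 \ge b_j^{1.05} \ge 2 b_j .
\end{equation}
Also $b \le 2\max\{m^{1/9}, \lceil \log m \rceil^{10}\} \le m^{1/8}$, so $L \ge 1$.

\begin{lemma}\label{lem_parameters}
Both $L$ and $k$ are $O(\log\log_{m/n} n)$.
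\end{lemma}
\begin{proof}
By (\ref{eq_growth}) we have $b_j^9 \ge (m/n)^{1.05^j}$. So $b_j^8 > m$ once $\frac89 \cdot 1.05^j > 1 + \log_{m/n} n$, which bounds $L$. If $m/n \ge \lceil \log n \rceil^{90}$, then $b < 2(m/n)^{1/9}$ and $k \le 27$. Otherwise $b < 2\lceil \log n \rceil^{10}$ and $k = O(\log\log n)$, and in this case $\log\log_{m/n} n = \Omega(\log\log n)$.
\end{proof}

\paragraph{Levels and tables.}
Each vertex $v$ has a \emph{level} $\ell(v)$, initially $0$. To \emph{promote} $v$ is to increase $\ell(v)$ by one. A \emph{peer} of $v$ is a neighbor with the same level. A vertex $w$ is a \emph{peak} if $(\ell(w), w)$ is lexicographically larger than $(\ell(v), v)$ for every neighbor $v$ of $w$. For each $j < L$ there is one table $H_j$, with $m/b_j^7$ rows and $b_j^3$ columns. A cell can hold one ordered pair of vertices.

\begin{framed}
\noindent Connected Components algorithm: \textsc{prepare}; repeat \{\textsc{expand-contract}\} until no edge is left; output $f$.

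\medskip
\noindent \textsc{prepare}: repeat $k$ times \{each vertex tosses a fair coin; \textsc{contract}($v$ has tails and $w$ has heads)\}.

\medskip
\noindent \textsc{expand-contract}:
\begin{enumerate}
\item For each active $v$: choose a uniformly random row $\row(v)$ and column $\col(v)$ of $H_{\ell(v)}$, and mark $v$ as a \emph{leader} with probability $1/b_{\ell(v)}$. \label{s_random}
\item For each arc $(v,w)$ between peers: write $(v,w)$ into cell $(\row(v), \col(w))$ of $H_{\ell(v)}$. If this cell holds a different pair after all the writes, mark $v$ as \emph{dormant}. \label{s_hash}
\item Simultaneously promote each leader and each dormant vertex that has no leader among its peers. \label{s_promote}
\item For each two cells in one row of a table: if they hold pairs $(v,u)$ and $(v,w)$ with the same first vertex, add the edge $\{u,w\}$. \label{s_expand}
\item \textsc{contract}($\ell(w) > \ell(v)$). \label{s_up}
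\item \textsc{contract}($w$ is a peak). \label{s_peak}
\end{enumerate}
\end{framed}

One execution of \textsc{expand-contract} is a \emph{round}. All random choices are independent, and the tables and marks are erased before each round. If a vertex has level $L$ at the end of a round, or if edges remain after $b$ rounds, the algorithm \emph{gives up}, and one processor solves the problem by a sequential search of $G$.

Step~(\ref{s_expand}) is an expansion, so by Lemma~\ref{lem_invariant} the output is always correct. We shall show that with good probability the loop ends within
\[
T \coloneqq 13 \lceil L + \log(d+1) \rceil + 1
\]
rounds. Note that $T = O(\log n) = O(b^{0.1})$. In particular $T \le b$, since $b$ is large.

\subsection{Implementation}\label{sec_imp}

\begin{lemma}\label{lem_imp}
With $O(m)$ processors and memory cells, and after $O(L)$ time for setup, each iteration of \textsc{prepare} and each round takes $O(1)$ time.
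\end{lemma}
\begin{proof}
Give a processor to each vertex and each input edge. The number of ordered pairs of cells that share a row of $H_j$ is $(m/b_j^7) \cdot b_j^6 = m/b_j$. By (\ref{eq_growth}), this sums to at most $2m/b$ over all tables. For each of the at most $b$ rounds, reserve a fresh processor for each such pair, which makes at most $2m$ processors in all. In its round this processor erases its cells and carries out Step~(\ref{s_expand}) for them. From then on it holds the edge that it added, if any. Each processor finds the parameters and decodes its task from its index in $O(L)$ time at the start.\footnote{The parameters are computed on exponents. A rounded logarithm takes $O(1)$ time if processor $i$ tests the exponent $i$.}

The remaining work is $O(1)$ per vertex and per edge. To decide whether $v$ is dormant, has a leader among its peers, or fails to be a peak, each arc $(v,w)$ that witnesses this writes a flag at $v$. The tests for stopping and for giving up use one global flag each.
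\end{proof}

\subsection{Number of Levels}\label{sec_levels}

In this section we show that the levels thin out so fast that level $L$ is unlikely to be reached. Let $N_j \coloneqq m/b_j^8$, which is the number of vertices that we can afford at level $j$.

\begin{lemma}\label{lem_prepare}
With probability at least $1 - 1/b$, at most $N_0$ vertices are active after \textsc{prepare}.
\end{lemma}
\begin{proof}
Let $v$ be active at the start of an iteration, and fix a neighbor $w$. With probability $1/4$, $v$ has tails and $w$ has heads. Then $v$ is not in the image of $p$, so it becomes inactive for good. After $k$ iterations the expected number of active vertices is thus at most $(3/4)^k n \le 2^{-k/3} n \le m/b^9 = N_0/b$. Now apply Markov's inequality.
\end{proof}

A vertex with few peers is unlikely to be dormant, and a vertex with many peers is likely to see a leader. The next lemma covers both cases in one estimate.

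\begin{lemma}\label{lem_promote}
Fix any history up to the start of a round, and suppose that at most $N_j$ active vertices have level $j < L$. Then each of them is promoted in this round with probability at most $3/b_j$.
\end{lemma}
\begin{proof}
Let $v$ be such a vertex, with $D$ distinct peers. If $v$ is dormant, then some pair $(v,w)$ lost its cell to a pair $(v',w')$ with $v' \ne v$, or to a pair $(v,w')$ with $w' \ne w$. (Parallel edges write the same pair and do no harm.) So $v$ is promoted only if one of three events occurs:
\begin{enumerate}
\item[(a)] $v$ is a leader;
\item[(b)] another active vertex of level $j$ chooses the row of $v$;
\item[(c)] two peers of $v$ choose the same column, and no peer of $v$ is a leader.
\end{enumerate}
None of these events depends on how write conflicts are resolved in this round. Event (a) has probability $1/b_j$, and (b) has probability at most $N_j/(m/b_j^7) = 1/b_j$. Columns and leaders are chosen independently, so with $z \coloneqq D/b_j$ the probability of (c) is at most
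\[
\frac{D^2}{2 b_j^3} \Bigl(1 - \frac{1}{b_j}\Bigr)^{D} \le \frac{1}{b_j} \cdot \frac{z^2}{2}\, e^{-z} \le \frac{1}{b_j}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem_levels}
With probability $1 - O(b^{-0.1})$, no vertex reaches level $L$ in the first $T$ rounds.
\end{lemma}
\begin{proof}
Let $n_0$ be the number of active vertices after \textsc{prepare}. For $j \ge 1$, let $n_j$ be the number of vertices promoted to level $j$ in the first $T$ rounds. During these rounds, level $j$ never has more than $n_j$ active vertices.

For $j < L$, let $X_j$ count the promotions from level $j$ in those of the first $T$ rounds that start with at most $N_j$ active vertices of level $j$. Lemma~\ref{lem_promote} gives $\E[X_j] \le 3T N_j/b_j$. If $n_j \le N_j$, then all the rounds are counted and $X_j = n_{j+1}$. Since $N_{j+1} \ge N_j b_j^{-0.8}$, Markov's inequality yields
\[
\Pr[\, n_j \le N_j \text{ and } n_{j+1} > N_{j+1} \,] \le \Pr[X_j > N_{j+1}] \le 3T b_j^{-0.2}.
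\]
If some vertex reaches level $L$, then $n_L \ge 1 > N_L$, so there is a first index $j$ with $n_j > N_j$. By Lemma~\ref{lem_prepare}, a union bound, and (\ref{eq_growth}), this has probability at most
\[
\frac1b + 3T \sum_{j < L} b_j^{-0.2} = O(T b^{-0.2}) = O(b^{-0.1}). \qedhere
\]
\end{proof}

\subsection{Diameter Reduction}\label{sec_diameter}

The goal of this section is the following lemma. Its proof holds for all random choices and all resolutions of write conflicts.

\begin{lemma}\label{lem_rounds}
If no vertex reaches level $L$ in the first $T$ rounds, then no edge is left after at most $T$ rounds.
\end{lemma}

\subsubsection{Walks and Weights}

Fix a round. Let $\ell$ and $\ell'$ denote the levels at its start and at its end, and let $\pi$ be the map $p$ of Step~(\ref{s_up}) followed by the map $p$ of Step~(\ref{s_peak}). If $v \sim w$ at the start, then $\pi(v) \sim \pi(w)$ at the end. Neither contraction moves a vertex to a lower one, so
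\begin{equation}\label{eq_monotone}
\ell'(\pi(v)) \ge \ell'(v) \ge \ell(v).
\end{equation}
We say that $v$ \emph{rises} if $\ell'(\pi(v)) > \ell(v)$.

\begin{lemma}\label{lem_triple}
If $u \sim v \sim w$ at the start of the round, then at least one of the following holds:
\begin{enumerate}
\item[(i)] one of $u, v, w$ whose level is the lowest of the three rises;
\item[(ii)] $\ell(u) = \ell(v) = \ell(w)$, and $\pi(u) \sim \pi(w)$ at the end of the round.
\end{enumerate}
\end{lemma}
\begin{proof}
A promoted vertex rises by (\ref{eq_monotone}). So does a vertex that has a higher neighbor just before Step~(\ref{s_up}). Hence every vertex that starts the round with a higher neighbor rises. Every dormant vertex rises too, because it is promoted or one of its peers is.

If the three levels are not all equal, then some lowest vertex of the triple is adjacent to a higher one, and (i) holds. If they are equal and $v$ is dormant, then (i) holds again. Suppose they are equal and $v$ is not dormant. If $u, v, w$ are distinct, then the row of $v$ holds both $(v,u)$ and $(v,w)$, so Step~(\ref{s_expand}) adds $\{u,w\}$. Otherwise $u \sim w$ already. In both cases (ii) holds.
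\end{proof}

\begin{definition}
The \emph{weight} of a walk $v_1 \sim \dots \sim v_s$ is $\sum_{i=1}^s 2^{-\ell(v_i)}$, computed with the levels at the time considered.
\end{definition}

\begin{lemma}\label{lem_weight}
Let $v_1 \sim \dots \sim v_s$ be a walk of weight $\Phi$ at the start of the round, where $s \ge 3$. At the end of the round there is a walk from $\pi(v_1)$ to $\pi(v_s)$ of weight at most $\frac{17}{18}\Phi$.
\end{lemma}
\begin{proof}
Divide the triples $(v_i, v_{i+1}, v_{i+2})$, $1 \le i \le s-2$, into three classes according to $i \bmod 3$. Every position of the walk lies in some triple, so the triples of some class have total weight at least $\Phi/3$. Fix this class. Its triples occupy disjoint positions.

Apply $\pi$ to every entry of the walk, and delete the middle entry of each triple in the class that satisfies (ii) of Lemma~\ref{lem_triple}. The result is a walk from $\pi(v_1)$ to $\pi(v_s)$, and by (\ref{eq_monotone}) no entry has gained weight. A triple of the class that satisfies (ii) has lost at least a third of its weight. Any other triple of the class satisfies (i), so a heaviest entry has lost at least half of its weight, which is at least a sixth of the weight of the triple. The total loss is at least $\frac16 \cdot \frac{\Phi}{3}$.
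\end{proof}

\subsubsection{Proof of Lemma~\ref{lem_rounds}}

\begin{proof}
Since $T \le b$, the algorithm does not give up before round $T$ is over. We may assume that it executes round $T$, for otherwise the edges have run out earlier.

Let $x$ and $y$ be in the same component. We claim that $f(x) \sim f(y)$ after round $T-1$. Suppose not. Then this relation also fails at all earlier times, so until then every walk from $f(x)$ to $f(y)$ has at least three entries. By Lemma~\ref{lem_invariant}(iii), before round $1$ the labels along a shortest path from $x$ to $y$ in $G$ form such a walk, of weight at most $d+1$. Apply Lemma~\ref{lem_weight} in each of the first $T-1$ rounds. As $(17/18)^{13} < 1/2$, we obtain a walk of weight at most $(17/18)^{T-1}(d+1) \le 2^{-L}$. This is impossible, because every vertex weighs more than $2^{-L}$.

Hence, for each component $C$, the set $f(C)$ is a clique when Step~(\ref{s_peak}) of round $T$ begins. By Lemma~\ref{lem_invariant}(i) and (ii), every edge lies within one of these cliques. So each clique has exactly one peak. Step~(\ref{s_peak}) maps the whole clique to that peak, and every edge becomes a loop and is discarded.
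\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec_proof}

\begin{proof}
The output is correct by Lemma~\ref{lem_invariant}, and $O(m)$ processors suffice by Lemma~\ref{lem_imp}. By Lemmas~\ref{lem_levels} and~\ref{lem_rounds}, with probability $1 - O(b^{-0.1})$ the loop ends within $T$ rounds without giving up. By Lemmas~\ref{lem_parameters} and~\ref{lem_imp}, the running time is then
\[
O(L + k + T) = O(\log d + \log\log_{m/n} n).
\]
Finally, $b^{10} = b^9 \cdot b \ge (m \log n)/n$. Since $b$ is large, the failure probability is at most $b^{-0.05} \le ((m \log n)/n)^{-1/200}$.
\end{proof}

\end{document}
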